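\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Inequalities and a Uniqueness Criterion]
{Mean Value Sets for Elliptic Operators: Sharp Inequalities,
Strict Nesting, and a Uniqueness Criterion}
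\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuran's theorem singles out balls, among all open sets of finite
measure, by the mean value property of harmonic functions. For
symmetric divergence-form operators, Armstrong and Blank recently
classified the bounded open sets on which subsolutions obey the mean
value inequality, and showed that the mean value identity for
solutions is a weaker requirement. Consider a uniformly elliptic
divergence-form operator with bounded measurable, possibly
nonsymmetric, coefficients, and let $E_t$ be its canonical mean value
set of volume $t$ at $x_0$. For every open set $D\ni x_0$ we prove
that the largest $m$ with $m\,u(x_0)\le\int_D u$ for all nonnegative
subsolutions is $\sup\{t:E_t\subset D\}$. The classification follows
without boundedness or symmetry, together with an optimal stability
estimate.

We also prove that the canonical sets are compactly nested, which was
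open for rough coefficients. A set that satisfies the identity but not
the inequality has its whole boundary inside the canonical set, with
no regularity assumptions. Finally, the identity implies the
inequality for all sets centered at $x_0$ if and only if no canonical
set at $x_0$ has a hole.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro}

Which open sets can take the place of a ball in the mean value
theorem? For the Laplacian, none can. By the work of Epstein and
Schiffer \cite{ES} and Kuran \cite{Ku}, an open set of finite measure
over which every integrable harmonic function averages to its value at
$x_0$ is a ball centered at $x_0$. Cupini, Fusco, Lanconelli, and
Zhong \cite{CFLZ} proved a quantitative version of this theorem.

For $L=\dv(A\nabla\cdot)$ with symmetric measurable coefficients,
Caffarelli \cite{C1} proposed, and Blank and Hao \cite{BH1}
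constructed, an increasing family of substitutes for the balls around
$x_0$. These \emph{canonical sets} are noncontact sets of an obstacle
problem. We label them by volume and write $E_t$ for the one with
$|E_t|=t$; in the notation of \cite{AB}, $E_t=D_{t^{1/n}}(x_0)$.
Throughout this paper $n\ge2$, and $A$ is bounded, measurable, and
uniformly elliptic on $\R^n$, but need not be symmetric.
Section~\ref{obstacle} constructs $E_t$ in this generality from the
adjoint operator.

We use the terminology of Armstrong and Blank \cite{AB}, with finite
measure in place of boundedness.

\begin{definition}[Weak and strong mean value sets]
Let $D\ni x_0$ be open with $V:=|D|<\infty$. We call $D$ a
\emph{strong mean value set} at $x_0$ if
\begin{equation}\label{mvi}
u(x_0)\le\frac1V\int_D u\,dx
\end{equation}
whenever $u\in L^1(D)\cap W^{1,2}_{\rm loc}(D)$ and $Lu\ge0$ in $D$.
We call $D$ a \emph{weak mean value set} at $x_0$ if equality holds in
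\eqref{mvi} for all such $u$ with $Lu=0$. The \emph{harmonic gap}
$\gap(D)$ is the least $\eps\in[0,\infty]$ such that
\[
\Bigl|Vu(x_0)-\int_D u\,dx\Bigr|\le\eps\int_D|u|\,dx
\]
for all nonzero integrable solutions $u$ in $D$.
\end{definition}

Strong sets are weak, and $D$ is weak exactly when $\gap(D)=0$. Weak
sets are connected, since the characteristic function of a component
is an integrable solution. The following results are the closest to
ours.

\begin{theorem}[Armstrong--Blank, 2026]\label{ABthm}
Suppose that $A$ is symmetric and that $D\ni x_0$ is a bounded open
set of volume $V$.
\begin{enumerate}
\item $D$ is strong if and only if
$E_V\subset D\subset\inte\ol{E_V}$.
\item If $D$ is weak but not strong, $\partial D$ is $C^{1,1}$, and
$A$ is smooth near $\partial D$, then $\partial D\subset E_V$, and $D$
contains a component of $\R^n\setminus E_V$ of positive measure.
\item In every dimension there is a smooth $A$ for which the unit
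ball is weak but not strong.
\end{enumerate}
\end{theorem}

Our first theorem obtains part (1) as the extremal case of an identity
that holds for every open set. Put
\[
m(D):=\sup\{t>0:E_t\subset D\}.
\]

\begin{mainthm}[Sharp mean value inequality and classification]
\label{sharp}
For every open set $D\ni x_0$,
\begin{equation}\label{best}
\inf\Bigl\{\int_D u\,dx:\ u\ge0,\ Lu\ge0\text{ in }D,\
u(x_0)=1\Bigr\}=m(D).
\end{equation}
If $V:=|D|<\infty$, the following conditions are equivalent.
\begin{enumerate}
\item $D$ is a strong mean value set at $x_0$.
\item Inequality \eqref{mvi} holds for all nonnegative subsolutions in
$D$.
\item $E_V\subset D$.
\item $E_V\subset D\subset\inte\ol{E_V}$.
\end{enumerate}
More generally, let $\eps\ge0$. If
$u(x_0)\le(1+\eps)V^{-1}\int_Du$ for all nonnegative subsolutions in
$D$, then
\begin{equation}\label{stab}
E_{V/(1+\eps)}\subset D\qquad\text{and}\qquad
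|D\triangle E_V|\le\frac{2\eps}{1+\eps}\,V.
\end{equation}
For every $L$, $x_0$, $V$, and $\eps$, some such $D$ gives equality in
the last estimate.
\end{mainthm}

No constant in Theorem~\ref{sharp} depends on the dimension or on the
ellipticity. The proof relies on the fact that the canonical sets
increase strictly. Armstrong and Blank proved this for $C^{1,1}$
coefficients and left the rougher cases open \cite[Section~1]{AB19}.

\begin{mainthm}[Strict nesting]\label{nest}
There are $c,\gamma>0$, depending only on $n$ and the ellipticity
constants, such that for $0<s<t$,
\[
\dist(E_s,\R^n\setminus E_t)\ge
c\,t^{1/n}\Bigl(1-\frac st\Bigr)^{\gamma}.
\]
In particular $\ol{E_s}\subset E_t$. The arrival time
$\tau(x):=\inf\{t>0:x\in E_t\}$ is finite and continuous, and
\[
E_t=\{\tau<t\},\qquad \ol{E_t}=\{\tau\le t\}.
\]
\end{mainthm}

The same method removes every additional hypothesis from
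Theorem~\ref{ABthm}(2).

\begin{mainthm}[Enclosure without regularity]\label{enclose}
Every weak mean value set $D$ is bounded and satisfies
$|\partial D|=0$. If $D$ has volume $V$ and is not strong, then
$\partial D\subset E_V$, and $D$ contains a component of
$\R^n\setminus E_V$ with nonempty interior.
\end{mainthm}

Say that $E_t$ \emph{has a hole} if $\R^n\setminus E_t$ is
disconnected. By Theorem~\ref{enclose}, a weak set that is not strong
forces a hole. Our last main theorem supplies the converse, and so
characterizes the operators for which Kuran's theorem survives.

\begin{mainthm}[When weak implies strong]\label{crit}
Fix $L$ and $x_0$. The following conditions are equivalent.
\begin{enumerate}
\item Every weak mean value set at $x_0$ is strong.
\item No canonical set at $x_0$ has a hole.
\item $\max_{\ol U}\tau=\max_{\partial U}\tau$ for every nonempty
bounded open set $U$.
\item Every open set $D\ni x_0$ with $V:=|D|<\infty$ and
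$\eps:=\gap(D)<1$ satisfies
\[
D\subset\ol{E_{V/(1-\eps)}}\qquad\text{and}\qquad
|D\triangle E_V|\le\frac{2\eps}{1-\eps}\,V.
\]
\end{enumerate}
Moreover, the canonical sets are the only weak mean value sets at
$x_0$ if and only if $\tau$ has no local maximum.
\end{mainthm}

Both alternatives occur. If $A$ is uniformly close to the identity,
the canonical sets are the only weak sets (Theorem~\ref{small}).
Lowering the conductivity of any operator sufficiently in one ball
produces weak sets that are not strong (Theorem~\ref{large}). In
particular, this happens for smooth scalar coefficients, whereas the
examples in \cite{AB} are anisotropic. We do not determine the
contrast at which holes first appear. For a prescribed volume we give
a necessary and sufficient condition only outside a countable set of
volumes (Corollary~\ref{fixed}).

Mean value sets are quadrature domains for a point mass. Comparing
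their potentials is a classical technique of that theory; see Sakai
\cite{Sa} and Shahgholian and Sj\"odin \cite{SS}. We follow its
adaptation to measurable coefficients in \cite{AB}. The implication
(2)$\Rightarrow$(1) of Theorem~\ref{crit}, for symmetric $A$ and
bounded sets, follows from the connected-exterior criterion proved
there. The gap is that of \cite{CFLZ}, where it controls the distance
from the inscribed ball with a dimensional constant. For the
Laplacian, condition (4) controls the circumscribed ball instead. The
test function in the proof of \eqref{best} has its pole just outside
$D$, as does the one in Kuran's proof.

Our main tool, Lemma~\ref{sep}, takes the place of the Hopf lemma,
which fails for measurable coefficients. It iterates Caffarelli's
device of turning a small negative lower bound into nonnegativity by
means of nondegeneracy \cite[Lemma~11]{C2}. That device is applied in
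\cite{AB19} to a derivative of the solution, which requires smooth
coefficients; we apply it to the solution itself. Related boundary
Harnack principles appear in \cite{AS}, and the regularity of arrival
times in a Hele-Shaw model governed by the Laplacian is studied in
\cite{CJK}. To fill a hole we impose the obstacle on only part of
space, as Hedenmalm and Makarov do for local droplets \cite{HM}. A
companion manuscript on the evolution of holes is announced in
\cite{AB}. We have not seen it and cannot exclude some overlap.

Section~\ref{background} fixes the assumptions and recalls the linear
theory. Section~\ref{separation} proves the separation lemma.
Section~\ref{obstacle} constructs the canonical and filled sets and
proves Theorem~\ref{nest}. Sections~\ref{strongsec}, \ref{weaksec},
and~\ref{fillsec} prove Theorems~\ref{sharp}, \ref{enclose},
and~\ref{crit}. Section~\ref{contrast} treats small and large
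contrast.

\section{Standing Assumptions, Notation, and Linear Theory}
\label{background}

The real measurable matrix field $A$ satisfies, almost everywhere in
$\R^n$ and for all $\xi\in\R^n$,
\[
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,
\]
where $\lambda>0$. The adjoint of $L$ is
$L^*:=\dv(A^T\nabla\cdot)$. Equations and inequalities are meant
weakly, and solutions and subsolutions are locally in $W^{1,2}$.
Unless stated otherwise, constants depend only on $n,\lambda,\Lambda$.

We use the standard theory in \cite[Chapter~8]{GT}, which does not
require symmetry: the maximum principles, the Caccioppoli inequality,
local boundedness of subsolutions, H\"older estimates for bounded
right-hand sides, and the Harnack inequalities. In particular, if
$h\ge0$ and $|L^*h|\le1$ in $B_{2r}(z)$, then
\begin{equation}\label{harnack}
\sup_{B_r(z)}h\le C_1\Bigl(\inf_{B_r(z)}h+r^2\Bigr).
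\end{equation}

The value of a subsolution at $x_0$ is that of its upper
semicontinuous representative: $u(x_0):=\lim_{r\downarrow0}S(r)$,
where $S(r):=\operatorname{ess\,sup}_{B_r(x_0)}u$. The weak Harnack
inequality bounds the average of $S(4r)-u$ over $B_{2r}(x_0)$ by
$C(S(4r)-S(r))$. Hence, if $u(x_0)>-\infty$,
\begin{equation}\label{lebesgue}
r^{-n}\int_{B_r(x_0)}|u-u(x_0)|\,dx\longrightarrow0
\qquad\text{as }r\downarrow0.
\end{equation}

\begin{proposition}[Green functions]\label{green}
Every bounded connected open set $\Omega$ has a Green function
$G_\Omega(x,y)>0$, continuous for $x\ne y$, with the following
properties.
\begin{enumerate}
\item $G_\Omega(\cdot,y)\in W^{1,1}(\Omega)$ and
$LG_\Omega(\cdot,y)=-\delta_y$. This function tends to $\infty$ at
$y$, and belongs to $W^{1,2}_0(\Omega)$ after being cut off near $y$.
The same holds for $G_\Omega(x,\cdot)$ and $L^*$.
\item For $\theta\in L^\infty(\Omega)$, the function
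$v(y)=\int_\Omega G_\Omega(x,y)\theta(x)\,dx$ is the continuous
solution in $W^{1,2}_0(\Omega)$ of $L^*v=-\theta$. The same holds for
$L$ with the variables exchanged.
\item If $\Omega\subset\Omega'$ are balls and $x\in\Omega$, then
$G_{\Omega'}(x,\cdot)-G_\Omega(x,\cdot)\in W^{1,2}(\Omega)$.
\end{enumerate}
\end{proposition}

See \cite{GW} for $n\ge3$ and \cite{DK} for $n=2$. If a Green function
did not tend to $\infty$ at its pole, Harnack's inequality and the
maximum principle would make it bounded there, and the singularity
would be removable. The difference in (3) is the $L^*$-harmonic
function in $\Omega$ with the boundary values of
$G_{\Omega'}(x,\cdot)$.

\begin{lemma}[Positive parts]\label{paste}
If $w\in W^{1,2}_{\rm loc}$ is continuous and $L^*w\ge1$ in $\{w>0\}$,
then $L^*w_+\ge\chi_{\{w>0\}}$. The zero extension of
$G_\Omega(\cdot,y)$ is an $L$-subsolution in $\R^n\setminus\{y\}$, and
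likewise for $L^*$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a test function, and put
$\eta_k:=\min\{1,(kw-1)_+\}$. Test with $\varphi\eta_k$. The term
containing $\nabla\eta_k$ has a sign by ellipticity, so
$\int\varphi\eta_k\le-\int\eta_kA^T\nabla w\cdot\nabla\varphi$. Let
$k\to\infty$. The same argument applies to the Green function, with
right-hand side zero and $\varphi$ supported away from the pole.
\end{proof}

For $\Omega=B_M(x_0)$, write $g:=G_\Omega(x_0,\cdot)$. The integral of
$g$ is the value at $x_0$ of the solution of $L\psi=-1$ with zero
boundary values, so it is at most $CM^2$. Lemma~\ref{paste} and local
boundedness therefore give
\begin{equation}\label{gbound}
g\le CM^{2-n}\qquad\text{in }B_M(x_0)\setminus B_{M/4}(x_0).
\end{equation}

\section{Nondegeneracy and Separation of Free Boundaries}
\label{separation}

For symmetric operators and solutions of the obstacle problem, the
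next lemma is due to Blank and Hao \cite[Theorem~3.9]{BH1}. We need it
for subsolutions, and prove it by De Giorgi iteration.

\begin{lemma}[Nondegeneracy]\label{nondeg}
There is $c_0>0$ with the following property. If
$w\in W^{1,2}_{\rm loc}(B_r)$ is continuous, $L^*w\ge1$ in $\{w>0\}$,
and $w\le c_0r^2$ in $B_r$, then $w\le0$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
Scale to $r=1$ and put $u:=w_+$, so that $L^*u\ge\chi_{\{u>0\}}$. Set
\[
\rho_k:=\tfrac12+2^{-k-1},\qquad a_k:=\sup_{B_{\rho_k}}u,\qquad
b_k:=|\{u>0\}\cap B_{\rho_k}|.
\]
Local boundedness gives $a_{k+1}\le C^{k+1}a_kb_k^{1/2}$. Let $\eta$
be a cutoff supported in $B_{\rho_k}$, equal to one on
$B_{\rho_{k+1}}$, with $|\nabla\eta|\le C2^k$. Test with $\eta^2$.
Since $\nabla u=0$ almost everywhere on $\{u=0\}$, the
Cauchy--Schwarz and Caccioppoli inequalities give
\[
b_{k+1}\le C\int\eta|\nabla u||\nabla\eta|
\le C2^kb_k^{1/2}\|\eta\nabla u\|_{L^2}\le C^{k+1}a_kb_k.
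\]
The sequence $y_k:=a_k+b_k$ is nonincreasing, and $y_1\le Cc_0$. If
$y_1\le1$, then $y_{k+1}\le2C^{k+1}y_k^{3/2}$ for $k\ge1$. For small
$c_0$ this forces $y_k\to0$.
\end{proof}

\begin{lemma}[Separation]\label{sep}
Let $w,h\in W^{1,2}_{\rm loc}(B_{2R}(z))$ be continuous. Suppose that
\[
h\ge0,\qquad |L^*h|\le1,\qquad h(z)=0,
\]
and that in the open set $\{w>0\}$ we have
\[
L^*w\ge1,\qquad L^*h\le0,\qquad h>0.
\]
Then $w\le0$ in a neighborhood of $z$. If in addition $w\le\mu h$ and
$w\le N|x-z|^2$ in $B_R(z)$, where $\mu,N>0$, then $w\le0$ in
$B_\rho(z)$ with $\rho=cR(1+\mu)^{-\gamma}$. Here $c,\gamma>0$ depend
only on $n,\lambda,\Lambda,N$.
\end{lemma}

\begin{proof}
All balls are centered at $z$. By \eqref{harnack},
$h\le C_1|x-z|^2$ in $B_R$. For $\nu\ge0$, the set $\{w-\nu h>0\}$ is
contained in $\{w>0\}$, so $L^*(w-\nu h)\ge1$ there.
Lemma~\ref{nondeg} gives, for $r\le R$,
\begin{equation}\label{improve}
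w-\nu h\le c_0r^2\ \text{ in }B_r
\quad\Longrightarrow\quad w\le\nu h\ \text{ in }B_{r/2}.
\end{equation}

We prove the second assertion first. Put
$\kappa:=\min\{1/2,c_0/N\}$. If $w\le\nu h$ in $B_r$, then
\[
w-(1-\kappa)\nu h\le\kappa w\le c_0r^2\qquad\text{in }B_r,
\]
so $w\le(1-\kappa)\nu h$ in $B_{r/2}$ by \eqref{improve}. With
$r_k:=2^{-k}R$, induction yields
\[
w\le(1-\kappa)^k\mu h\le(1-\kappa)^k\mu C_1r_k^2
\qquad\text{in }B_{r_k}.
\]
Take the least $k\ge0$ with $(1-\kappa)^k\mu C_1\le c_0$. Then
\eqref{improve} with $\nu=0$ gives $w\le0$ in $B_{r_k/2}$. This is the
claim, with $\gamma=\log2/|\log(1-\kappa)|$.

For the first assertion, recall that $h>0$ wherever $w>0$. The
continuous functions $(w-\nu h)_+$ therefore decrease to zero as
$\nu\to\infty$. By Dini's theorem they do so uniformly on $\ol{B_R}$.
By \eqref{improve} there is $\mu>0$ with
$w\le\mu h\le\mu C_1|x-z|^2$ in $B_{R/2}$, and the second assertion
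applies there.
\end{proof}

\section{Canonical and Filled Sets via the Obstacle Problem}
\label{obstacle}

\subsection{The filled obstacle problem}

Let $\Omega$ be a ball centered at $x_0$, and let
$g=G_\Omega(x_0,\cdot)$. The \emph{potential of mass $t>0$ and density
$\theta\in L^\infty(\Omega)$} is
\begin{equation}\label{pot}
W(y):=t\,g(y)-\int_\Omega G_\Omega(x,y)\theta(x)\,dx.
\end{equation}
It satisfies $L^*W=\theta-t\delta_{x_0}$ and
$W-tg\in W^{1,2}_0(\Omega)$. It is continuous on
$\ol\Omega\setminus\{x_0\}$, vanishes on $\partial\Omega$, and tends
to $\infty$ at $x_0$, where we set $W(x_0)=\infty$.

Suppose that $W$ has compact support in $\Omega$. Testing with a
function equal to one near the support gives $\int\theta=t$. By
Proposition~\ref{green}(3), the zero extension of $W$ is a potential
with the same mass and density in every larger ball.

\begin{lemma}[Comparison]\label{comp}
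Let $W,W'$ be potentials with masses $s\le t$ and densities
$\theta,\theta'$. If $\theta\ge\theta'$ almost everywhere on
$\{W>W'\}$, then $W\le W'$.
\end{lemma}

\begin{proof}
Put $Y:=W-W'$. If $s=t$ the poles cancel, and if $s<t$ then $Y_+$
vanishes near $x_0$. In both cases $Y_+\in W^{1,2}_0(\Omega)$ is a
valid test function, and
\[
-\int A^T\nabla Y_+\cdot\nabla Y_+=\int(\theta-\theta')Y_+\ge0.
\]
Thus $Y_+=0$.
\end{proof}

In the rest of this section, $U$ is a bounded open set, possibly
empty, with $x_0\notin\partial U$. For $\Omega\Supset U$, a potential
$W$ of mass $t$ solves the \emph{$U$-filled problem} if its density
satisfies, almost everywhere,
\begin{equation}\label{filled}
0\le\theta\le1,\qquad \theta=1\text{ on }U\cup\{W>0\},\qquad
\theta=0\text{ on }\{W<0\}\setminus U.
\end{equation}
For $U=\emptyset$ this is the usual obstacle problem. In general, the
obstacle has been removed from $U$.

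\begin{lemma}[Existence and compact support]\label{exist}
For each $t>0$ the $U$-filled problem in $\Omega=B_M(x_0)$ has a
unique solution $W^U_t$. For $s<t$,
\begin{equation}\label{mono}
W^U_s\le W^U_t\le W^U_s+(t-s)g.
\end{equation}
If $W^U_t\ge0$ on $\partial U$, then $W^U_t\ge0$ outside $U$. If also
$U\subset B_{M/4}(x_0)$ and $M^n\ge C_0t$, then $W^U_t=0$ outside
$B_{M/2}(x_0)$.
\end{lemma}

\begin{proof}
Put $H_k(a):=\min\{1,ka_+\}$. Send $v\in L^2(\Omega)$ to the solution
$\tilde v\in W^{1,2}_0(\Omega)$ of
\[
-L^*\tilde v=\max\{\chi_U,H_k(tg-v)\}.
\]
This map is continuous and has precompact range in $L^2(\Omega)$, so
Schauder's theorem gives a fixed point $v_k$. The $v_k$ are bounded in
$W^{1,2}_0(\Omega)$ and in a H\"older space. Along a subsequence they
converge uniformly to some $v$, and the right-hand sides converge
weak-$*$ to some $\theta$. Then $W=tg-v$ satisfies \eqref{filled}.

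Let $W,W'$ be solutions, of any masses, with densities
$\theta,\theta'$. Both densities equal one on $U$. At a point outside
$U$ where $W>W'$, either $W>0$ or $W'<0$. Hence $\theta\ge\theta'$
almost everywhere on $\{W>W'\}$. Lemma~\ref{comp} gives uniqueness and
the first inequality in \eqref{mono}. Applying it to the potentials
$W^U_t-(t-s)g$ and $W^U_s$, both of mass $s$, gives the second.

Now suppose that $W:=W^U_t\ge0$ on $\partial U$. On the open set
$\{W<0\}\setminus\ol U$ we have $L^*W=0$, with zero boundary values,
so this set is empty. By \eqref{gbound},
$W\le tg\le CtM^{2-n}$ outside $B_{M/4}(x_0)$. If $M^n\ge C_0t$ with
$C_0$ large, Lemma~\ref{nondeg} in balls of radius $M/4$ gives
$W\le0$ on $\partial B_{M/2}(x_0)$. Since $W$ is a subsolution outside
this sphere, the last assertion follows from the maximum principle.
\end{proof}

Call $t$ \emph{admissible for $U$} if, in some ball, $W^U_t$ has
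compact support and is positive on $\partial U$. By uniqueness, its
zero extension is then the solution in every larger ball. We put
\[
E^U_t:=U\cup\{W^U_t>0\}.
\]
This bounded open set contains $x_0$ and $\ol U$, and $W^U_t$ vanishes
outside it. By Lemma~\ref{exist}, applied in a large ball, the set of
admissible masses is open and closed under increasing $t$. It thus has
the form $(t_U,\infty)$, with $t_U\in[0,\infty]$.

For $U=\emptyset$ every $t>0$ is admissible, and we write $W_t$ and
$E_t$. These are the canonical sets. For symmetric $A$, the function
$W_t/t$ is the height function of \cite{AB}.

\subsection{The mean value theorem}

\begin{theorem}[Mean value theorem for filled sets]\label{mvt}
Let $t>t_U$.
\begin{enumerate}
\item If $t_U<s<t$, then $\ol{E^U_s}\subset E^U_t$.
\item $|E^U_t|=|\ol{E^U_t}|=t$, and the density of $W^U_t$ is
$\chi_{E^U_t}$.
\item $E^U_t$ is a weak mean value set at $x_0$.
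\end{enumerate}
For every $t>0$, the set $E_t$ is a strong mean value set at $x_0$,
and
\begin{equation}\label{balls}
B_{ct^{1/n}}(x_0)\subset E_t\subset B_{Ct^{1/n}}(x_0).
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: Strict nesting.}
Put $w:=W^U_s$ and $h:=W^U_t-W^U_s\ge0$. By the maximum principle,
every component of $\{w>0\}$ contains $x_0$. Hence
$\{w>0\}\setminus\{x_0\}$ is connected. Both densities equal one on
this set, so $L^*h=0$ there. Since $h\to\infty$ at $x_0$, the strong
maximum principle gives $h>0$ on $\{w>0\}$. Also $|L^*h|\le1$ away
from $x_0$.

If $h(z)=0$ at a point $z\in\partial\{w>0\}$, Lemma~\ref{sep} gives
$w\le0$ near $z$, which is absurd. Thus $W^U_t>0$ on the closure of
$\{w>0\}$. Since $\ol U\subset E^U_t$, this proves (1).

\step{Step 2: Volume.}
The density of $W^U_t$ lies in $[0,1]$, has integral $t$, equals one
on $E^U_t$, and vanishes outside $\ol{E^U_t}$. Hence
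$|E^U_t|\le t\le|\ol{E^U_t}|$. For $t_U<s<t<t'$, Step~1 now gives
\[
s\le|\ol{E^U_s}|\le|E^U_t|\le|\ol{E^U_t}|\le|E^U_{t'}|\le t'.
\]
Letting $s$ and $t'$ tend to $t$ proves (2).

\step{Step 3: Comparison with balls.}
The outer inclusion in \eqref{balls} follows from Lemma~\ref{exist}.
Put $d:=\dist(x_0,\R^n\setminus E_t)$. Since $W_t\ge0$ vanishes at a
point of $\partial B_d(x_0)$, a chain of applications of
\eqref{harnack} gives $W_t\le Cd^2$ on
$B_{3d}(x_0)\setminus B_{d/2}(x_0)$. By Caccioppoli's inequality, the
integral of $|\nabla W_t|$ over $B_{2d}(x_0)\setminus B_d(x_0)$ is at
most $Cd^{n+1}$. Take a cutoff $\eta$ supported in $B_{2d}(x_0)$,
equal to one on $B_d(x_0)$, with $|\nabla\eta|\le C/d$. Then
\[
t=\int_{E_t}\eta+\int A^T\nabla W_t\cdot\nabla\eta\le Cd^n,
\]
which gives the inner inclusion.

\step{Step 4: Averages.}
We first note that
\begin{equation}\label{scale}
\frac s\sigma W_\sigma\le W_s\qquad\text{for }0<\sigma<s.
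\end{equation}
This follows from Lemma~\ref{comp}, because the left side has mass $s$
and has density $s/\sigma>1$ wherever it is positive.

Let $u\in L^1(E^U_t)\cap W^{1,2}_{\rm loc}(E^U_t)$, and let
$t_U<s<t$. For small $\sigma$, put $F:=W^U_s-(s/\sigma)W_\sigma$. The
poles cancel, so $F\in W^{1,2}$. By (1) and \eqref{balls}, $F$ has
compact support in $E^U_t$. Testing its equation with $u$, cut off
outside a neighborhood of that support, gives
\[
\int_{E^U_s}u-\frac s\sigma\int_{E_\sigma}u
=-\int A\nabla u\cdot\nabla F.
\]
The right side vanishes if $Lu=0$. If $U=\emptyset$ and $Lu\ge0$, it
is nonnegative, since $F\ge0$ by \eqref{scale}. We may assume that
$u(x_0)>-\infty$. Then \eqref{lebesgue} and \eqref{balls} give
$\sigma^{-1}\int_{E_\sigma}u\to u(x_0)$ as $\sigma\downarrow0$.
Finally let $s\uparrow t$, using $|E^U_t\setminus E^U_s|=t-s$ and the
integrability of $u$. This proves (3) and the strong property of
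$E_t$.
\end{proof}

We can now prove Theorem~\ref{nest}.

\begin{proof}[Proof of Theorem~\ref{nest}]
Let $z\notin E_t$. By \eqref{balls}, the ball $B_{2R}(z)$ omits $x_0$
for some $R=ct^{1/n}$. As in Step~1 above, $w=W_s$ and $h=W_t-W_s$
satisfy the hypotheses of Lemma~\ref{sep} in this ball. By
\eqref{harnack}, $w\le W_t\le C_1|x-z|^2$ in $B_R(z)$. By
\eqref{scale}, $w\le\mu h$ with $\mu=s/(t-s)$. The lemma shows that
$E_s$ misses the ball around $z$ of radius
$cR(1+\mu)^{-\gamma}=cR(1-s/t)^\gamma$. This is the distance estimate.

By \eqref{balls}, $\tau(x)$ is comparable to $|x-x_0|^n$. If
$x\in E_t$, then \eqref{mono} gives $x\in E_s$ for $s<t$ close to $t$.
Thus $E_t=\{\tau<t\}$. Strict nesting gives
$\ol{E_t}\subset\{\tau\le t\}$. If $x\notin\ol{E_t}$, then
$W_{t'}\le(t'-t)g$ in a fixed ball around $x$, by \eqref{mono}.
Lemma~\ref{nondeg} gives $W_{t'}(x)=0$ for $t'>t$ close to $t$, so
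$\tau(x)>t$. Hence $\ol{E_t}=\{\tau\le t\}$. The sets $\{\tau<t\}$ are
open and the sets $\{\tau\le t\}$ are closed, so $\tau$ is continuous.
\end{proof}

\section{The Sharp Inequality and Strong Mean Value Sets}
\label{strongsec}

Since $E_t=\{\tau<t\}$, we have $E_t\subset D$ if and only if
$t\le m(D)$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
\textit{Step 1: The best constant.}
Let $u\ge0$ be an integrable subsolution in $D$. If $E_t\subset D$,
Theorem~\ref{mvt} gives $tu(x_0)\le\int_{E_t}u\le\int_Du$. The infimum
in \eqref{best} is therefore at least $m(D)$.

Now let $t>m(D)$, and choose $y\in E_t\setminus D$. The set $E_t$ is
bounded and connected. Let $u$ be the zero extension of
$G_{E_t}(\cdot,y)$. Then $0<u(x_0)<\infty$, and $u$ is a nonnegative
subsolution in $D$ by Lemma~\ref{paste}. On the other hand, for each
$k$ the function $\min\{u,k\}$ is a bounded \emph{supersolution} in
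$E_t$. The strong property of $E_t$ gives
$\int_{E_t}\min\{u,k\}\le tu(x_0)$. Letting $k\to\infty$, we obtain
\[
\int_Du\le\int_{E_t}u\le tu(x_0).
\]
So the infimum is at most $t$, and \eqref{best} follows.

\step{Step 2: Classification.}
Clearly (1) implies (2). If (2) holds, then $m(D)\ge V$ by
\eqref{best}, which is (3). Under (3), equality of the volumes gives
$|D\setminus E_V|=0$. The open set $D\setminus\ol{E_V}$ is then empty,
and (4) holds. Under (4), an integrable subsolution in $D$ restricts
to one in $E_V$ with the same integral, so (1) holds.

\step{Step 3: Stability.}
Put $s:=V/(1+\eps)$. The hypothesis and \eqref{best} give
$E_s\subset D$. Therefore
\[
|D\triangle E_V|=2|E_V\setminus D|\le2(V-s)=\frac{2\eps}{1+\eps}V.
\]
For equality, let $D$ be the union of $E_s$ and a ball of volume $V-s$
disjoint from $E_V$. This set satisfies the hypothesis because
$m(D)\ge s$.
\end{proof}

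\section{Boundedness and Enclosure of Weak Mean Value Sets}
\label{weaksec}

\subsection{Sets of finite measure}

The next proposition gives both the boundedness in
Theorem~\ref{enclose} and the stability in Theorem~\ref{crit}.

\begin{proposition}[Outer bound from the harmonic gap]\label{outer}
Let $D\ni x_0$ be open, with $V:=|D|<\infty$ and $\eps:=\gap(D)<1$.
Put $t:=V/(1-\eps)$. Then $D$ does not meet the unbounded component
$O$ of $\R^n\setminus\ol{E_t}$. In particular, $D$ is bounded.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, there is $k\in L^\infty(D)$ with
$|k|\le\eps$ such that $Vu(x_0)=\int_D(1+k)u$ for all integrable
solutions $u$ in $D$. Put $\rho:=(1+k)/(1-\eps)\ge1$ in $D$, and
$\rho:=0$ elsewhere. Choose $s$ with $E_s\subset D$, and put
$f:=\rho-(t/s)\chi_{E_s}$. By Theorem~\ref{mvt},
\begin{equation}\label{orth}
\int_Dfu=0\qquad\text{for every integrable solution $u$ in $D$}.
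\end{equation}

Since $|D|<\infty$, the Poincar\'e inequality holds in
$W^{1,2}_0(D)$. The Lax--Milgram theorem gives $Z\in W^{1,2}_0(D)$
with $L^*Z=f$ in $D$. It also allows us to write any
$\varphi\in C_c^\infty(\R^n)$ as $\varphi=u+\psi$ in $D$, with $Lu=0$
and $\psi\in W^{1,2}_0(D)$. Here $u\in W^{1,2}(D)\subset L^1(D)$, so
\eqref{orth} gives
\[
\int_D A\nabla\varphi\cdot\nabla Z=\int_D A\nabla\psi\cdot\nabla Z
=-\int_Df\psi=-\int_Df\varphi.
\]
Thus the zero extension of $Z$ solves $L^*Z=f$ in all of $\R^n$, and
has a continuous representative.

The function $W:=Z+(t/s)W_s$ satisfies $L^*W=\rho-t\delta_{x_0}$ and
vanishes almost everywhere outside $D$. The difference $Y:=W-W_t$
belongs to $W^{1,2}(\R^n)$, and $Y_+=0$ almost everywhere outside $D$.
Hence
\[
-\int A^T\nabla Y_+\cdot\nabla Y_+=\int_D(\rho-\chi_{E_t})Y_+\ge0,
\]
so $W\le W_t$. In $O$, therefore, $W$ is a nonpositive subsolution. It
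vanishes somewhere in $O$, since $|O|=\infty$ and $|D|<\infty$. The
strong maximum principle gives $W\equiv0$ in $O$. Then $\rho=0$ almost
everywhere in $O$, and the open set $D\cap O$ is empty.
\end{proof}

\subsection{The enclosure principle}

Let $D$ be a weak mean value set of volume $V$. It is bounded by
Proposition~\ref{outer}. In a ball $\Omega\Supset D$, let $W_D$ be the
potential \eqref{pot} of mass $V$ and density $\chi_D$. For
$y\in\Omega\setminus D$, the function $G_\Omega(\cdot,y)$ is an
integrable solution in $D$. The mean value identity gives
\begin{equation}\label{vanish}
W_D=0\qquad\text{at every point of }\Omega\setminus D.
\end{equation}
Up to normalization, $W_D$ is the weak modified Schwarz potential of
\cite{AB}. It may change sign.

\begin{lemma}[Positivity on the boundary]\label{hopf}
Let $h\ge0$ satisfy $|L^*h|\le1$ in $\Omega\setminus\{x_0\}$. If $h>0$
and $L^*h\le0$ in $D\setminus\{x_0\}$, then $h>0$ on $\partial D$.
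\end{lemma}

\begin{proof}
Suppose that $h(z)=0$ for some $z\in\partial D$. By \eqref{vanish},
$\{W_D>0\}\subset D$, so Lemma~\ref{sep} applies with $w=W_D$. It
gives $W_D\le0$ in a ball $B$ centered at $z$ and omitting $x_0$. But
$L^*W_D=\chi_D\ge0$ in $B$, and $W_D(z)=0$. By the strong maximum
principle, $W_D\equiv0$ in $B$. Then $|D\cap B|=0$, contradicting
$z\in\partial D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{enclose}]
Boundedness has been proved.

\step{Step 1: The boundary is a null set.}
By \eqref{vanish}, $W_D$ solves the $D$-filled problem with mass $V$.
Fix $t>V$, and take $\Omega$ as large as Lemma~\ref{exist} requires.
Then $h:=W^D_t-W_D\ge0$ by \eqref{mono}. This function is
$L^*$-harmonic in the connected set $D\setminus\{x_0\}$ and tends to
$\infty$ at $x_0$, so it is positive there. Lemma~\ref{hopf} gives
$W^D_t=h>0$ on $\partial D$. Thus every $t>V$ is admissible for $D$,
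that is,
\begin{equation}\label{tD}
t_D\le V.
\end{equation}
It follows that $|\ol D|\le|E^D_t|=t$ for all $t>V$. Hence
$|\partial D|=0$.

\step{Step 2: The canonical set contains $\partial D$.}
Suppose that $D$ is not strong, and put $E:=E_V$. If
$|D\setminus E|=0$, then $\chi_D=\chi_E$ almost everywhere, so
$W_D=W_V$. Then \eqref{vanish} gives $E\subset D$, and $D$ is strong
by Theorem~\ref{sharp}. Therefore $|D\setminus E|>0$.

The set $\{W_D>W_V\}$ lies in $D$, where $W_D$ has density one. By
Lemma~\ref{comp}, $h:=W_V-W_D\ge0$. In $D$ we have
$L^*h=\chi_E-1\le0$, with strict inequality on a set of positive
measure. Since $D$ is connected, $h>0$ in $D$. Lemma~\ref{hopf} gives
$W_V=h>0$ on $\partial D$. Thus $\partial D\subset E$.

\step{Step 3: The hole.}
Since $|\partial E|=0$, the open set $D\setminus\ol E$ contains a
ball. The component of $\R^n\setminus E$ containing this ball meets
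$D$ and misses $\partial D$, so it lies in $D$.
\end{proof}

\begin{remark}[The sign of the potential]
If $D$ is strong, then $W_D=W_V\ge0$. Otherwise Step~2 shows that
$W_D=-h<0$ on $D\setminus E_V$. The characterization in \cite{AB} of
strong sets as weak sets with nonnegative potential therefore also
holds without boundedness or symmetry.
\end{remark}

\section{Filling Holes and the Uniqueness Criterion}\label{fillsec}

For a nonempty bounded open set $U$, put $T_U:=\max_{\ol U}\tau$. The
next proposition shows that a hole can be filled shortly before it
closes. It also shows that every weak set is a limit of filled sets.

\begin{proposition}[Branches of weak mean value sets]\label{branch}
Let $U$ be nonempty, bounded, and open, with $x_0\notin\partial U$.
\begin{enumerate}
\item For $t>t_U$, the weak set $E^U_t$ is strong if and only if
$t\ge T_U$. For $t>T_U$, the mass $t$ is admissible and $E^U_t=E_t$.
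\item If $\max_{\partial U}\tau<T_U$, then $t_U<T_U$.
\item If $D$ is a weak mean value set of volume $V$, then $t_D\le V$
and $\ol D=\bigcap_{t>V}E^D_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $t\ge T_U$, then $U\subset\ol{E_t}$. Since $|\partial E_t|=0$, the
density of $W_t$ equals one almost everywhere on $U$. Thus $W_t$
itself solves the $U$-filled problem, and $t$ is admissible whenever
$\partial U\subset E_t$. This applies to every $t>T_U$, and under the
hypothesis of (2) it applies to $t=T_U$. The set of admissible masses
is open, so (2) follows.

For admissible $t\ge T_U$ we obtain $E^U_t=U\cup E_t$. This set is
strong by Theorem~\ref{sharp}, and equals $E_t$ when $t>T_U$. If
$t_U<t<T_U$, then $U\not\subset\ol{E_t}$, so $E^U_t$ is not strong.
This proves (1).

The first claim in (3) is \eqref{tD}, and $\ol D\subset E^D_t$ for
$t>V$. If $x\notin\ol D$, then \eqref{mono} and \eqref{vanish} give
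$W^D_t\le(t-V)g$ in a fixed ball around $x$. By Lemma~\ref{nondeg},
$x\notin E^D_t$ for $t$ close to $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
$(1)\Rightarrow(3)$. Suppose that $\max_{\partial U}\tau<T_U$ for some
$U$. Adding a small ball around $x_0$ to $U$ preserves this
inequality, so we may assume that $x_0\notin\partial U$. By
Proposition~\ref{branch}, the interval $(t_U,T_U)$ is nonempty, and
for $t$ in it the set $E^U_t$ is weak but not strong.

$(3)\Rightarrow(2)$. Suppose that $\R^n\setminus E_t$ is the disjoint
union of two nonempty closed sets $K$ and $K'$. The exterior of a
large ball is connected, so we may assume that it lies in $K'$. Then
$K$ is compact. For small $\delta$, the open $\delta$-neighborhood $U$
of $K$ satisfies $\partial U\subset E_t$. Hence
$\max_{\partial U}\tau<t\le T_U$, contrary to (3).

$(2)\Rightarrow(4)$. Put $t:=V/(1-\eps)$. The set
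$\R^n\setminus\ol{E_t}=\{\tau>t\}$ is the union of the nested
connected sets $\{\tau\ge t'\}$ with $t'>t$, so it is connected.
Proposition~\ref{outer} gives $D\subset\ol{E_t}$. Consequently
\[
|D\triangle E_V|=2|D\setminus E_V|\le2(t-V)=\frac{2\eps}{1-\eps}V.
\]

$(4)\Rightarrow(1)$. For a weak set $D$, condition (4) gives
$|D\setminus E_V|=0$. By Theorem~\ref{enclose}, $D$ is strong.

It remains to prove the last assertion. If $\tau$ has no local
maximum, then (3) holds and
$\inte\ol{E_V}=\inte\{\tau\le V\}=E_V$. By (1) and
Theorem~\ref{sharp}, every weak set of volume $V$ equals $E_V$.
Conversely, suppose that $\tau$ has a local maximum at $z$, and put
$V:=\tau(z)$. Then $V>0$ and $z\in\inte\ol{E_V}\setminus E_V$. So
$\inte\ol{E_V}$ is a strong set of volume $V$ different from $E_V$.
\end{proof}

\begin{corollary}[A prescribed volume]\label{fixed}
For all but countably many $V>0$, there is a weak mean value set of
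volume $V$ that is not strong if and only if $t_U<V<T_U$ for some $U$
as in Proposition~\ref{branch}.
\end{corollary}

\begin{proof}
Let $\mathcal O$ be the union of the intervals $(t_U,T_U)$. Every
$V\in\mathcal O$ is the volume of such a set. Conversely, let $D$ be
weak but not strong, with volume $V$. Then $t_D\le V$, and $V<T_D$ by
Theorem~\ref{enclose}. Thus $(V,T_D)\subset\mathcal O$. So either
$V\in\mathcal O$, or $V$ is the left endpoint of one of the countably
many components of $\mathcal O$.
\end{proof}

\section{Small and Large Contrast}\label{contrast}

\subsection{Kuran's theorem near the Laplacian}

We use two facts from Caffarelli's theory of nonnegative solutions of
$\Delta w=\chi_{\{w>0\}}$; see \cite{C2,PSU}. A solution in $\R^n$
with quadratic growth is convex. At every point of
$\partial\{w>0\}$, the set $\{w=0\}$ has Lebesgue density $0$ or
$1/2$. The iteration below follows the one used by Blank and Hao for
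VMO coefficients \cite[Section~4]{BH2}.

\begin{theorem}[Small contrast]\label{small}
There is $\eps_n>0$, depending only on $n$, such that if
$\|A-I\|_{L^\infty(\R^n)}\le\eps_n$, then the canonical sets are the
only weak mean value sets at every center.
\end{theorem}

\begin{proof}
Write $\dens(w,z,r):=|\{w=0\}\cap B_r(z)|/|B_r|$. We take
$\eps_n\le1/2$, so that all ellipticity constants are uniform.

\step{Step 1: Compactness.}
Let $A_k\to I$ uniformly. Let $w_k\ge0$ solve
$L_k^*w_k=\chi_{\{w_k>0\}}$ in open sets increasing to a connected
open set $Q$, and let $z_k\in\partial\{w_k>0\}$ converge to $z\in Q$.
By \eqref{harnack}, the $w_k$ are locally uniformly bounded. Along a
subsequence, $w_k\to w$ locally uniformly and weakly in
$W^{1,2}_{\rm loc}$, and $\chi_{\{w_k>0\}}\to\theta$ weak-$*$. Then
$\Delta w=\theta$, and $\theta=1$ on $\{w>0\}$. Since
$w\in W^{2,2}_{\rm loc}$, we have $\theta=0$ almost everywhere on
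$\{w=0\}$. Hence $\Delta w=\chi_{\{w>0\}}$, and
$\dens(w_k,z_k,r)\to\dens(w,z,r)$ whenever $B_r(z)\Subset Q$. By
Lemma~\ref{nondeg}, $z\in\partial\{w>0\}$.

\step{Step 2: Passing to a smaller scale.}
We claim that there is $M\ge2$ with the following property, provided
$\eps_n$ is small. If $w\ge0$ solves $L^*w=\chi_{\{w>0\}}$ in
$B_{Mr}(z)$, with $z\in\partial\{w>0\}$ and $\dens(w,z,r)\ge1/4$, then
$\dens(w,z,r')\ge1/4$ for some $r'\le r/2$.

Otherwise, take counterexamples with $M=k$ and
$\|A-I\|_{L^\infty}\le1/k$, and rescale them to $z=0$ and $r=1$.
Step~1 gives a solution $w$ in $\R^n$ with $0\in\partial\{w>0\}$,
\[
\dens(w,0,1)\ge\tfrac14,\qquad
\dens(w,0,r')\le\tfrac14\quad\text{for all }r'\le\tfrac12.
\]
It has quadratic growth by \eqref{harnack}, so it is convex. The
convex set $\{w=0\}$ has positive measure and contains $0$, so it has
positive density at $0$. This density must be $1/2$, a contradiction.

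\step{Step 3: The initial scale.}
By translation and scaling it suffices to consider $x_0=0$ and $t=1$.
By \eqref{balls}, we can fix $r>0$ so that $0\notin B_{Mr}(z)$ for all
$z\in\partial E_1$. We claim that $\dens(W_1,z,r)\ge1/4$ for all such
$z$, provided $\eps_n$ is small.

Otherwise, apply Step~1 to a sequence of counterexamples, with
$Q=\R^n\setminus\{0\}$. The limit $w\ge0$ has compact support,
$|\{w>0\}|=1$, and $\dens(w,z,r)\le1/4$ at some
$z\in\partial\{w>0\}\setminus\{0\}$. B\^ocher's theorem gives
$\Delta w=\chi_{\{w>0\}}-a\delta_0$ in $\R^n$ for some $a\ge0$, and
integration gives $a=1$. By uniqueness in Lemma~\ref{exist}, $w$ is
the canonical potential of the Laplacian. Thus $\{w>0\}$ is a ball,
and $\dens(w,z,r)\ge1/2$, a contradiction.

\step{Step 4: Conclusion.}
By Steps~2 and~3, every neighborhood of every point of $\partial E_t$
meets $\R^n\setminus E_t$ in a set of positive measure. Since
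$|\partial E_t|=0$, we obtain $\inte\ol{E_t}=E_t$ for all $t$. So
$\tau$ has no local maximum, and Theorem~\ref{crit} applies.
\end{proof}

\subsection{A poorly conducting inclusion}

\begin{theorem}[Large contrast]\label{large}
There is $\eps_0=\eps_0(n,\lambda,\Lambda)>0$ with the following
property. Let $0<\eps\le\eps_0$, and let $a:\R^n\to[\eps,1]$ be
measurable, with $a=\eps$ in $B_R(p)$ and $a=1$ outside
$B_{3R/2}(p)$. Then at every center $x_0\notin B_{3R}(p)$, the
operator $\dv(aA\nabla\cdot)$ has weak mean value sets that are not
strong.
\end{theorem}

\begin{proof}
Scale to $R=1$, and let $W_t$ and $\tau$ refer to the new operator.
Put $S:=\partial B_2(p)$ and $t:=\max_S\tau$. Then $W_t$ vanishes at a
point of $S$. In the shell $\{3/2<|x-p|<3\}$ we have $a=1$, so
\eqref{harnack} gives $W_t\le C$ on $S$, with $C$ independent of $a$
and $x_0$. By the maximum principle, $W_t\le C$ in $B_2(p)$.

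In $B_1(p)$, the function $w:=\eps W_t$ satisfies $L^*w=1$ on
$\{w>0\}$, and $w\le C\eps$. If $C\eps\le c_0$, Lemma~\ref{nondeg}
gives $W_t=0$ in $B_{1/2}(p)$. Hence $p\notin\ol{E_t}$, that is,
$\tau(p)>\max_S\tau$. Condition (3) of Theorem~\ref{crit} fails, and
so does condition (1).
\end{proof}

Taking $A=I$ and a smooth function $a$ gives smooth isotropic examples
in every dimension $n\ge2$.

\end{document}
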